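\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem*{mainthm}{Main theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\II}{{\rm II}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\begin{document}

\title{On smooth derivations of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

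\subjclass[2020]{46L10, 46L57, 46L54, 46H25}

\begin{abstract}
We prove that a derivation of a von Neumann algebra into an operatorial Banach bimodule is inner whenever it is strong$^*$-to-norm continuous on the unit ball. This solves a problem of Galatan and Popa \cite{GP17}. The proof models an idempotent averaging map by a single random unitary.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a von Neumann algebra and let $X$ be a Banach $M$-bimodule, always assumed unital and contractive. In the terminology of \cite[Section 1]{GP17}, $X$ is \emph{operatorial} if
$$ \| pSp+(1-p)S(1-p) \| = \max \{ \|pSp\|, \|(1-p)S(1-p)\| \} $$
for all $S \in X$ and all projections $p \in M$. A linear map $M \to X$ is \emph{smooth} if its restriction to the unit ball is continuous from the strong$^*$ topology to the norm topology. An element $S \in X$ is \emph{smooth} if the maps $x \mapsto xS$ and $x \mapsto Sx$ are. A derivation $\delta : M \to X$ is \emph{inner} if it is of the form $\ad T : x \mapsto Tx-xT$ with $T \in X$.

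The model for these definitions is the bimodule of compact operators on a Hilbert space on which $M$ acts. Every derivation into it is inner, by the theorem of Johnson--Parrott \cite{JP72} and Popa \cite{Po87}. Galatan and Popa extended this theorem in two directions:
\begin{itemize}
\item Every derivation of $M \subset \B(H)$ into a closed sub-bimodule of $\B(H)$ consisting of smooth elements is inner \cite[Theorem 0.2]{GP17}.
\item Every smooth derivation of $M$ into an operatorial bimodule is inner, provided that each $\II_1$ factor summand of $M$ has a \emph{wq-regular} diffuse abelian subalgebra \cite[Theorem 0.1]{GP17}. This means that the factor can be reached from the subalgebra by repeatedly adjoining, to the algebra $N$ obtained so far, unitaries $u$ for which $uNu^* \cap N$ is diffuse.
\end{itemize}

The second result applies to factors with a Cartan subalgebra. By a theorem of Hayes \cite{Ha18}, it does not apply to the free group factors. One could therefore hope that a well chosen bimodule would carry a non-inner smooth derivation of a free group factor, and would thus detect its lack of regularity by cohomological means. Whether the regularity hypothesis can be removed is left as an open problem in the introduction of \cite{GP17}. The other vanishing results that we know of, including \cite{PV15} and the recent solutions of the Kadison--Ringrose and similarity problems \cite{OA26a, OA26b}, concern particular coefficient modules and do not decide it. We show that no hypothesis on $M$ is needed.

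\begin{mainthm}
Let $M$ be a von Neumann algebra, $X$ an operatorial Banach $M$-bimodule and $\delta : M \to X$ a smooth derivation. Then $\delta=\ad T$ for some $T$ in the norm closed convex hull of $\{ \delta(u)u^* \mid u \in \U(M) \}$. In particular, $\|T\| \leq \|\delta\|$.
\end{mainthm}

The new case is that of a $\II_1$ factor. Our argument can be compared with Marrakchi's work on the weak relative Dixmier property \cite{Ma19}. He shows that a minimal idempotent $e$ of a compact convex semigroup satisfies $exe=e$ for all $x$. For a semigroup of unitary averages, he then uses the faithfulness of $e$ to prove that its range consists of fixed points. Our idempotents are constant maps, so they are not faithful, but they trivially satisfy his identity and two of its consequences: for $x$ invertible and $k \geq 1$,
\begin{equation} \label{powers}
(ex)^k=ex \quad \text{and} \quad (x^{-1}e)^k=x^{-1}e.
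\end{equation}
If $e$ were a group element $d$, one would compare these with the positive and negative powers of $dx$. For a smooth derivation, positive and negative powers have asymptotically the same Ces\`aro means. This suggests that $ex=x^{-1}e$, hence that $x^{-1}e=exe=e$, which says that the range of $e$ is fixed. We make this rigorous by writing $e$ as a limit of expectations of a random unitary $d$. The main point is that \eqref{powers} survives in the limit when the \emph{same} sample of $d$ is used in all $k$ factors, provided that $x$ is free from $d$.

Integrating a derivation on an abelian subalgebra goes back to \cite{JP72}. Testing it on the abelian algebra generated by a product $dv$, where $d$ lies in a subalgebra on which it vanishes, is an idea of \cite{Po87}, also used in \cite{GP17}. In those papers this last step relies on the underlying Hilbert space. We replace it by a norm estimate valid in every operatorial bimodule (Lemma \ref{same sample}).

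\section{Minimal idempotents}

A \emph{compact convex semigroup} is a non-empty compact convex subset of a locally convex space, with an associative product which is affine and continuous in the left variable. Its idempotents are ordered by $e \leq f$ if $ef=fe=e$. The first half of the next statement is a form of Ellis' lemma \cite{FK89} and the second half is due to Marrakchi.

\begin{thm}[\cite{Ma19}] \label{exe}
A compact convex semigroup has minimal idempotents. Each of them satisfies $exe=e$ for every element $x$ of the semigroup.
\end{thm}

From now on, $X$ is an operatorial Banach $M$-bimodule and $\delta : M \to X$ is a smooth derivation. By induction, we have
\begin{equation} \label{max}
\Big\| \sum_i p_iS_ip_i \Big\| = \max_i \| p_iS_ip_i \|
\end{equation}
for every finite family of mutually orthogonal projections $p_i \in M$ and all $S_i \in X$. The smooth elements of $X$ form a closed sub-bimodule. By Kaplansky's density theorem, a smooth map which vanishes on a $*$-subalgebra also vanishes on its weak$^*$ closure.

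For $u \in \U(M)$ and $S \in X$, put
$$ c(u)=\delta(u)u^* \quad \text{and} \quad \alpha_u(S)=uSu^*+c(u). $$
We have $c(uv)=c(u)+uc(v)u^*$, so $\alpha$ is an action of $\U(M)$ by affine isometries. Moreover, $\alpha_u(S)=S$ if and only if $\delta(u)=Su-uS$. Let $K_\delta$ be the norm closed convex hull of the orbit $\{ c(u) \mid u \in \U(M)\}$ of $0$. The Leibniz rule gives
\begin{equation} \label{leibniz}
xc(u)=\delta(xu)u^*-\delta(x) \quad \text{and} \quad c(u)x=\delta(x)-u\delta(u^*x).
\end{equation}
Hence all elements of $K_\delta$ are smooth. It follows that $c$ is continuous from the strong$^*$ topology to the norm topology.

If $S \in K_\delta$, then $\delta'=\delta-\ad S$ is a smooth derivation with $\delta'(u)u^*=\alpha_u(S)-S$, so that $S+K_{\delta'} \subset K_\delta$. In proving the main theorem, we may therefore replace $\delta$ by $\delta'$.

Let $\cP$ be a finite partition of $1$ by projections of $M$. Let $d=\sum_{p \in \cP} z_p p$, where the $z_p$ are independent random variables, uniformly distributed on $\T$. Define
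$$ \Phi_{\cP}(S)=\E \, \alpha_d(S)=\sum_{p \in \cP} pSp+T_{\cP}, \quad \text{where } T_{\cP}=\E \, c(d) \in K_\delta. $$
The following proposition is essentially contained in \cite[Sections 2 and 3]{GP17}. We prove it in the form that we need.

\begin{prop} \label{abelian}
Let $A \subset M$ be a diffuse abelian von Neumann subalgebra. There is an element $T_A \in K_\delta$ with the following properties.
\begin{enumerate}[\rm (i)]
\item For every smooth $S \in X$, we have $\Phi_{\cP}(S) \to T_A$ in norm along the net of finite partitions of $1$ in $A$.
\item $T_A$ is the only smooth element of $X$ which is fixed by $\alpha_u$ for all $u \in \U(A)$.
\item $\delta=\ad T_A$ on $A' \cap M$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $\eta>0$. There is a positive normal functional $\varphi$ on $M$ such that $\|\delta(x)\| \leq \eta$ whenever $\|x\| \leq 1$ and $\varphi(x^*x+xx^*) \leq 2$. Since $A$ is diffuse, it contains a partition $\cP$ with $\varphi(p) \leq 1$ for all $p \in \cP$. By \eqref{leibniz}, we have $\|pc(u)\| \leq 2\eta$ for $p \in \cP$ and $u \in \U(A)$. If $\cQ \subset A$ refines $\cP$, then $\Phi_{\cP} \circ \Phi_{\cQ}=\Phi_{\cQ}$. Evaluating at $0$ and using \eqref{max}, we get
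$$ \|T_{\cQ}-T_{\cP}\|=\Big\| \sum_{p \in \cP} pT_{\cQ}p \Big\| \leq 2\eta. $$
Thus the net $(T_{\cP})$ converges to some $T_A \in K_\delta$. If $S$ is smooth, then $\max_{p \in \cP}\|pS\| \to 0$, again because $A$ is diffuse. So $\Phi_{\cP}(S)-T_{\cP} \to 0$.

(ii) A unitary of $A$ with finite spectrum fixes $T_{\cP}$ for all sufficiently fine $\cP$, hence fixes $T_A$. These unitaries are norm dense in $\U(A)$. Uniqueness follows from (i).

(iii) If $u \in \U(A' \cap M)$, then $\alpha_u(T_A)$ is smooth and fixed by $\U(A)$. By (ii), it is equal to $T_A$.
\end{proof}

Suppose now that $M$ is a $\II_1$ factor with trace $\tau$. Smoothness of $\delta$ means that
$$ \varepsilon(t)=\sup \{ \|\delta(x)\| \mid \|x\| \leq 1, \ \|x\|_2 \leq t \} $$
tends to $0$ with $t$. Since $\|\cdot\|_2$ is unitarily invariant, \eqref{leibniz} gives the uniform estimate
\begin{equation} \label{uniform}
\|xS\|, \ \|Sx\| \leq 2\varepsilon(\|x\|_2) \quad \text{for all } S \in K_\delta \text{ and } \|x\| \leq 1.
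\end{equation}
Let $C$ be the weak$^*$ closure of $K_\delta$ in $X^{**}$. Each $\alpha_u$ extends to a continuous affine map of $C$. The closed convex hull $\cD(\delta)$ of these maps, for the topology of pointwise weak$^*$ convergence, is a compact convex semigroup under composition.

\begin{cor} \label{constant}
Let $M$ be a $\II_1$ factor. For every diffuse abelian von Neumann subalgebra $A \subset M$, the constant map $\Phi_A$ with value $T_A$ belongs to $\cD(\delta)$. The minimal idempotents of $\cD(\delta)$ are exactly its constant maps.
\end{cor}
\begin{proof}
By \eqref{max} and \eqref{uniform}, we have $\|\Phi_{\cP}(S)-T_{\cP}\| \leq 2\max_{p \in \cP}\varepsilon(\|p\|_2)$ for $S \in K_\delta$. This extends to $S \in C$ by weak$^*$ lower semicontinuity of the norm. So $\Phi_{\cP} \to \Phi_A$ uniformly on $C$. If $\Phi$ is a minimal idempotent, Theorem \ref{exe} gives $\Phi=\Phi \circ \Phi_A \circ \Phi$, which is constant. Conversely, a constant map $\Psi$ is idempotent, and $\Phi \leq \Psi$ implies $\Phi=\Psi \circ \Phi=\Psi$.
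\end{proof}

\section{Innerness of smooth derivations}

Our goal is to show that, for a $\II_1$ factor $M$, the value of the minimal idempotent $\Phi_A$ is fixed by all of $\U(M)$. Until the proof of the main theorem, $M$ denotes a $\II_1$ factor. It is not assumed to be separable.

We first note that our setting is stable under ultrapowers. Let $\omega$ be a free ultrafilter on $\N$ and consider the $\II_1$ factor $M^\omega=\ell^\infty(\N,M)/J$, where $J$ is the ideal of bounded sequences with $\lim_\omega \|x_n\|_2=0$. The Banach space ultrapower $X^\omega$ is a bimodule over $\ell^\infty(\N,M)$. Put
$$ \widetilde{X}=\{ S \in X^\omega \mid JS=SJ=0 \}. $$
This is a closed sub-bimodule, on which the actions factor through $M^\omega$. Contractions and projections of $M^\omega$ lift to sequences of contractions and projections, so $\widetilde{X}$ is an operatorial Banach $M^\omega$-bimodule. A contraction $x \in M^\omega$ even has a lift with $\|x_n\| \leq 1$ and $\|x_n\|_2 \leq \|x\|_2$. By \eqref{uniform}, \emph{every sequence in $K_\delta$ therefore defines a smooth element of $\widetilde{X}$}.

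Since $\delta$ is smooth, $\widetilde{\delta}((x_n)_n)=(\delta(x_n))_n$ is a well-defined map on $M^\omega$. For a sequence of unitaries $u=(u_n)_n$, we have $\widetilde{\delta}(u)=(c(u_n))_n \, u \in \widetilde{X}$. So $\widetilde{\delta}$ is a derivation from $M^\omega$ to $\widetilde{X}$ which extends $\delta$. It is smooth because $\|\widetilde{\delta}(x)\| \leq \varepsilon(\|x\|_2)$ for every contraction $x$.

A \emph{Haar unitary} is a unitary $g$ such that $\tau(g^k)=0$ for all $k \neq 0$. It generates a diffuse abelian von Neumann algebra. Our first lemma compares the positive and negative powers of $g$, uniformly in $g$.

\begin{lem} \label{two directions}
We have
$$ \lim_{L \to \infty} \ \sup_g \ \Big\| \frac{1}{L}\sum_{k=1}^L c(g^k)-\frac{1}{L}\sum_{k=1}^L c(g^{-k}) \Big\|=0, $$
where the supremum is taken over all Haar unitaries $g \in M$.
\end{lem}
\begin{proof}
Let $(g_L)_{L}$ be any sequence of Haar unitaries and $\omega$ any free ultrafilter. Put
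$$ S_L^{\pm}=\frac{1}{L}\sum_{k=1}^L c(g_L^{\pm k})=\frac{1}{L}\sum_{k=1}^L \alpha_{g_L}^{\pm k}(0) \in K_\delta. $$
It suffices to show that $\lim_\omega \|S_L^+-S_L^-\|=0$. The sequences $S^\pm=(S_L^\pm)_L$ are smooth elements of $\widetilde{X}$, and $g=(g_L)_L$ is a Haar unitary of $M^\omega$. Since
$$ \|\alpha_{g_L}(S_L^\pm)-S_L^\pm\| \leq 2\|\delta\|/L, $$
both smooth derivations $\widetilde{\delta}-\ad S^\pm$ vanish at $g$. Hence they vanish at all $g^k$, $k \in \Z$, and so on $\{g\}''$. Proposition \ref{abelian}(ii), applied to $\widetilde{\delta}$, gives $S^+=S^-$.
\end{proof}

We will use three facts about free independence.
\begin{enumerate}[(F1)]
\item For every separable von Neumann subalgebra $B \subset M$, there is a Haar unitary in $M^\omega$ which is free from $B$. This is Popa's theorem \cite{Po95}; see also \cite[Theorem A]{HI15}.
\item If $v$ is a Haar unitary free from $B$ and $u \in \U(B)$, then $uv$ is a Haar unitary free from $B$. Indeed, the hypothesis on $v$ is equivalent to
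$$ \tau(b_0v^{s_1}b_1 \cdots v^{s_k}b_k)=0 $$
for all $k \geq 1$, $s_i \in \{\pm 1\}$ and $b_i \in B$ such that $\tau(b_i)=0$ whenever $0<i<k$ and $s_i \neq s_{i+1}$. This condition passes from $v$ to $uv$.
\item Two free projections $p,q$ of trace $1/n$, with $n \geq 2$, satisfy $\|pq\|^2=\frac{4}{n}(1-\frac{1}{n})$. See \cite[Section 3.6]{VDN92}.
\end{enumerate}

Fix a diffuse abelian von Neumann subalgebra $A \subset M$. For each $n \geq 2$, choose a partition $(p_i)_{i \in \Z/n\Z}$ of $1$ in $A$ with $\tau(p_i)=1/n$. Let $d_n=\sum_i z_ip_i$ be the associated random unitary. The next lemma is what allows us to use one sample of $d_n$ several times.

\begin{lem} \label{same sample}
Let $w \in M$ be a Haar unitary free from $A$ and let $k \geq 1$. Put $W_n=(d_nw)^{k-1}d_n$. Then, for every $S \in X$,
$$ \| \E \, (W_nSW_n^*) \| \leq k! \, 4^{k-1} \max_i \|p_iS\|. $$
In particular, $\E \, (W_nSW_n^*) \to 0$ as $n \to \infty$ if $S$ is smooth.
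\end{lem}
\begin{proof}
For $\mathbf{i}=(i_1,\dots,i_k) \in (\Z/n\Z)^k$, put
$$ a_{\mathbf{i}}=p_{i_1}wp_{i_2}w \cdots wp_{i_k}, \quad \text{so that} \quad W_n=\sum_{\mathbf{i}} z_{i_1}\cdots z_{i_k}a_{\mathbf{i}}. $$
Taking expectations gives
$$ \E \, (W_nSW_n^*)=\sum_{(\mathbf{i},\mathbf{j}) \in \Omega} a_{\mathbf{i}}Sa_{\mathbf{j}}^*, $$
where $\Omega$ is the set of pairs such that $\mathbf{j}$ is a rearrangement of $\mathbf{i}$. We have $|\Omega| \leq k! \, n^k$.

For all $i$ and $j$, the projections $p_i$ and $wp_jw^*$ are free. By (F3), $\|p_iwp_j\|^2 \leq 4/n$, hence $\|a_{\mathbf{i}}\|^2 \leq (4/n)^{k-1}$. As $a_{\mathbf{i}}=a_{\mathbf{i}}p_{i_k}$, we obtain
\begin{equation} \label{one term}
\|a_{\mathbf{i}}Sa_{\mathbf{j}}^*\| \leq (4/n)^{k-1}\max_i \|p_iS\|.
\end{equation}

The group $\Z/n\Z$ acts freely on $\Omega$ by adding the same residue to all the entries of $\mathbf{i}$ and $\mathbf{j}$. So there are at most $k! \, n^{k-1}$ orbits. The contribution of the orbit of $(\mathbf{i},\mathbf{j})$ is $\sum_r S_r$, where
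$$ S_r=a_{\mathbf{i}+r}Sa_{\mathbf{j}+r}^* \in p_{i_1+r}Xp_{j_1+r}. $$
Since $M$ is a factor and the $p_i$ have equal traces, there is a unitary $t \in M$ with $p_{j_1+r}t=tp_{i_1+r}$ for all $r$. Then $S_rt \in p_{i_1+r}Xp_{i_1+r}$, and \eqref{max} yields
$$ \Big\| \sum_r S_r \Big\|=\Big\| \sum_r S_rt \Big\|=\max_r \|S_r\|. $$
Thus a whole orbit satisfies the bound \eqref{one term}. Summing over the orbits proves the inequality. The last assertion holds because $\|p_i\|_2=n^{-1/2}$.
\end{proof}

We can now carry out the argument sketched after \eqref{powers}, with $e=\Phi_A$ and $x=\alpha_v$. We normalize $\delta$ so that $T_A=0$. Then $ex$ and $x^{-1}e$ are the constant maps with values $0$ and $c(v^*)$.

\begin{lem} \label{free unitary}
Suppose that $\delta$ vanishes on $A$. Then $\delta(v)=0$ for every Haar unitary $v \in M$ which is free from $A$.
\end{lem}
\begin{proof}
Put $g_n=d_nv$. By (F2), every value of the random variable $g_n$ is a Haar unitary. Since $c$ vanishes on $\U(A)$, the cocycle identity gives $c(g_n)=d_nc(v)d_n^*$ and $c(g_n^{-1})=c(v^*)$. Hence, for $k \geq 1$,
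\begin{align*}
c(g_n^k) &= \sum_{j=0}^{k-1} (g_n^jd_n) \, c(v) \, (g_n^jd_n)^*, \\
c(g_n^{-k}) &= c(v^*)+\sum_{j=1}^{k-1} g_n^{-j} \, c(v^*) \, g_n^j.
\end{align*}
Here $g_n^jd_n=(d_nv)^jd_n$, and $g_n^{-j}=v^*(d_n^*v^*)^{j-1}d_n^*$ for $j \geq 1$. The elements $c(v)$ and $c(v^*)$ are smooth, and $d_n^*$ has the same distribution as $d_n$. Apply Lemma \ref{same sample} with $w=v$ to the first sum and with $w=v^*$ to the second. For every fixed $k \geq 1$, we get
$$ \lim_{n \to \infty} \E \, c(g_n^k)=0 \quad \text{and} \quad \lim_{n \to \infty} \E \, c(g_n^{-k})=c(v^*). $$
Consequently, for every fixed $L \geq 1$,
\begin{align*}
\|c(v^*)\| &= \lim_{n \to \infty} \Big\| \E \, \frac{1}{L}\sum_{k=1}^L \big( c(g_n^k)-c(g_n^{-k}) \big) \Big\| \\
&\leq \sup_g \Big\| \frac{1}{L}\sum_{k=1}^L \big( c(g^k)-c(g^{-k}) \big) \Big\|,
\end{align*}
where $g$ runs over the Haar unitaries of $M$. Letting $L \to \infty$ and using Lemma \ref{two directions}, we find $c(v^*)=0$. Hence $\delta(v)=-v\delta(v^*)v=0$.
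\end{proof}

\begin{proof}[Proof of the main theorem]
We treat four special cases and then assemble them.

Suppose first that $M$ is a $\II_1$ factor. Choose a separable diffuse abelian von Neumann subalgebra $A \subset M$. After replacing $\delta$ by $\delta-\ad T_A$, we may assume that $\delta$ vanishes on $A$. We claim that $\delta=0$. Let $u \in \U(M)$. By (F1), there is a Haar unitary $v \in M^\omega$ which is free from the von Neumann algebra generated by $A$ and $u$. By (F2), the same is true of $uv$. Lemma \ref{free unitary}, applied to $\widetilde{\delta} : M^\omega \to \widetilde{X}$, gives $\widetilde{\delta}(v)=\widetilde{\delta}(uv)=0$. Therefore
$$ \widetilde{\delta}(u)v=\widetilde{\delta}(uv)-u\widetilde{\delta}(v)=0, $$
and so $\delta(u)=0$.

If $M$ is a matrix algebra, take for $T$ the integral of $c$ over the compact group $\U(M)$. If the center $Z$ of $M$ is diffuse, take $T=T_Z$ and apply Proposition \ref{abelian}(iii).

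Suppose next that $M$ is properly infinite, so that $M \cong M \ovt \B(\ell^2) \ovt \B(\ell^2)$. Choose diffuse abelian von Neumann subalgebras $A_1$ and $A_2$ in the two copies of $\B(\ell^2)$. Since they commute, parts (iii) and (ii) of Proposition \ref{abelian} give $T_{A_1}=T_{A_2}$. This element implements $\delta$ on both $A_1' \cap M$ and $A_2' \cap M$. These two algebras generate $M$, so it implements $\delta$ on $M$.

In general, there is a partition $(q_i)_{i \in I}$ of $1$ by central projections such that each $Mq_i$ falls under one of these four cases. The unitaries $\sum_i \lambda_iq_i$, with $\lambda_i \in \T$, form a compact group for the strong$^*$ topology. The integral of $c$ over this group is a point of $K_\delta$ which is fixed by the group. Subtracting the corresponding inner derivation, we may assume that $\delta(q_i)=0$ for all $i$. Then $\delta$ restricts to smooth derivations $\delta_i : Mq_i \to q_iXq_i$, and we have shown that $\delta_i=\ad T_i$ for some $T_i \in K_{\delta_i}$.

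For every positive normal functional $\varphi$ on $M$, we have $\sum_i \varphi(q_i)<\infty$. Smoothness thus implies that, for each $\eta>0$, only finitely many $i$ satisfy $\|\delta_i\|>\eta$. Since $\|T_i\| \leq \|\delta_i\|$, it follows from \eqref{max} that $T=\sum_i T_i$ converges in norm. For $F \subset I$ finite and $u_i \in \U(Mq_i)$, we have
$$ c\Big( 1+\sum_{i \in F}(u_i-q_i) \Big)=\sum_{i \in F}\delta_i(u_i)u_i^*. $$
So every finite sum $\sum_{i \in F}T_i$ lies in $K_\delta$, and hence $T \in K_\delta$. Finally, the smooth derivation $\delta-\ad T$ vanishes on each $Mq_i$, and therefore on $M$.
\end{proof}

Theorem 0.1 of \cite{GP17} has a second form, in which smoothness is assumed for the bimodule and not for the derivation. It also holds for all $M$.

\begin{cor}
Let $M$ be a von Neumann algebra and $Y$ an operatorial $M$-bimodule which is dual and normal, that is, a dual Banach space on which both actions are separately weak$^*$ continuous. Let $X \subset Y$ be a closed sub-bimodule consisting of smooth elements. Then every derivation $M \to X$ is inner. Moreover, if $S \in Y$ commutes with $M$ modulo $X$, then the norm closed convex hull of $\{ uSu^* \mid u \in \U(M) \}$ contains an element which commutes with $M$.
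\end{cor}
\begin{proof}
Galatan and Popa show, with no regularity hypothesis on $M$, that every derivation into such a bimodule $X$ is smooth (see the discussion after \cite[Theorem 0.1]{GP17}). So the main theorem applies. For $\delta=\ad S$, we have $c(u)=S-uSu^*$, and $S-T$ is the required element.
\end{proof}

\begin{rem}
The main theorem fails without the operatorial axiom, even for $M=L^\infty(\T)$. Let $X$ be the bimodule of compact operators from $L^4(\T)$ to $L^2(\T)$ and let $P$ be the Riesz projection. As $P$ is bounded on $L^2$ and on $L^4$, the operator $\delta(f)=Pf-fP : L^4 \to L^2$ has norm $O(\|f\|_4)$. It has finite rank when $f$ is a trigonometric polynomial. Thus $\delta$ is a smooth derivation into $X$. If $\delta=\ad T$ with $T \in X$, then $\langle (P-T)z^k,z^k \rangle$ does not depend on $k$. But this quantity tends to $1$ as $k \to +\infty$ and to $0$ as $k \to -\infty$. This difference between the two directions is what Lemma \ref{two directions} rules out.
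\end{rem}

\end{document}
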